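\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\bf Proof: }}
\newcommand{\remarks}{{\bf Remarks: }}
\newcommand{\hb}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\parskip1ex

\title{\bf Split extensions and the monoid of families of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

V. G. Kac (\cite{Ka}) and A. Schofield (\cite{Sc}) showed that the behaviour of a general representation of a quiver is governed by the generic dimensions of $\Hom$ and $\Ext^1$. M. Reineke (\cite{Re2}) carried this principle over to irreducible families of representations. He made these families into a monoid, in which $\cA*\cB$ consists of all extensions of members of $\cA$ by members of $\cB$.

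The central theorem of \cite{Re2} (Proposition 2.5 and Theorem 2.7 there) bounds the codimension of $\cA*\cB$ from both sides and gives three cases of equality. It has two main applications: a surjection from a degenerate quantum group onto the ring of the composition monoid (Proposition 4.3), and a partial normal form in terms of Schur roots (Theorem 5.8). The purpose of this note is to give elementary proofs of the theorem and of both applications.

The original proof of the theorem applies generic smoothness to an action map and computes the kernel of its differential, so it needs characteristic zero. The same restriction occurs in Schofield's criterion for the existence of subrepresentations, which is a special case. W. Crawley-Boevey (\cite{CB}) removed it from that criterion, and it is expected in \cite{Re2} that it can be removed in general. The closest later work known to us is that of S. Wolf (\cite{Wo2}). He obtains a similar estimate for quiver flags in any characteristic, by computing the tangent spaces of the flag schemes and applying Chevalley's theorem. A. Hubery (\cite{Hu2}) studies the separability of action maps in a general setting, by means of conormal bundles and jet spaces.

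We keep Schofield's incidence variety and, like Wolf, we count dimensions of fibres. What changes is that no tangent space has to be computed. In an affine chart, the subrepresentations of an extension of $A$ by $B$ with cocycle $\zeta$ are the solutions $x$ of
$$Ax=x(B+\zeta x).$$
For a split extension this equation is linear, and its solution set {\it is} $\Hom(B,A)$. This gives the upper bound and two of the cases of equality. The third case follows by counting the independent rows of the same equation. Neither smoothness nor the characteristic plays a role, so the generalization expected in \cite{Re2} is obtained as well.

This paper is organized as follows:

Section 2 proves the dimension theorem (Proposition \ref{formula}, Theorem \ref{main}). Its only geometric inputs are the theorem on dimensions of fibres, Krull's principal ideal theorem and the completeness of Grassmannians.

Section 3 obtains the comparison map (Proposition \ref{comparison}) from linear algebra, in place of Schofield's recursive criterion.

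Section 4 proves the partial normal form (Theorem \ref{normal}) by minimizing the dimension of an endomorphism ring. This replaces Kac's generic decomposition, the additivity statement \cite[Proposition 2.8]{Re2} and the induction based on them. Sharper normal forms for the Kronecker quiver and for extended Dynkin quivers are due to Hubery (\cite{Hu1}) and Wolf (\cite{Wo1}).

No result of \cite{Re2}, \cite{Sc}, \cite{CB} or \cite{Ka} is used in the proofs.

\section{The dimension of a product of families}

Let $Q$ be a finite quiver without oriented cycles, with vertex set $I$, and let $k$ be an algebraically closed field of any characteristic. For $d,e\in{\bf N}I$ we put
$$R_d=\bigoplus_{i\to j}\Hom_k(k^{d_i},k^{d_j}),\quad G_d=\prod_{i\in I}{\rm GL}_{d_i}(k),\quad
\langle e,d\rangle=\sum_{i\in I}e_id_i-\sum_{i\to j}e_id_j,$$
where $i\to j$ runs over the arrows. The group $G_d$ acts on $R_d$ by conjugation. A {\it family} is an irreducible, closed, $G_d$-stable subset $\cA$ of some $R_d$, and $\codim\cA=\dim R_d-\dim\cA$. We write $M\in\cA$ for any representation $M$ isomorphic to a point of $\cA$.

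Fix families $\cA\subset R_d$ and $\cB\subset R_e$. Their product $\cA*\cB$ is the set of all $X\in R_{d+e}$ having a subrepresentation $U\in\cB$ with $X/U\in\cA$. This operation is associative, since both bracketings of a triple product describe the same three-step filtrations.

Put $H=\bigoplus_{i\in I}\Hom_k(k^{e_i},k^{d_i})$. For $A\in R_d$ and $B\in R_e$, the linear map
$$\delta_{B,A}:H\longrightarrow\bigoplus_{\alpha:i\to j}\Hom_k(k^{e_i},k^{d_j}),\qquad
x\longmapsto Ax-xB:=(A_\alpha x_i-x_jB_\alpha)_\alpha$$
has kernel $\Hom(B,A)$ and cokernel $\Ext^1(B,A)$ (see \cite{Ri1}). The dimensions of these two spaces are therefore upper semicontinuous in $(A,B)$, and their difference is $\langle e,d\rangle$. We denote their minima on $\cA\times\cB$ by $\hom(\cB,\cA)$ and $\ext(\cB,\cA)$, and abbreviate $\ext(R_e,R_d)$ to $\ext(e,d)$.

We use two textbook facts (\cite[I.7, I.8]{Mu}).
\begin{itemize}
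\item {\it Krull's theorem.} On an irreducible variety of dimension $n$, a non-empty zero set of $\rho$ regular functions has dimension at least $n-\rho$.
\item {\it Dimension of fibres.} Let $Y\to W$ be a surjective morphism of irreducible varieties and $r=\dim Y-\dim W$. Every component of every fibre has dimension at least $r$. Over some non-empty open subset of $W$, all these components have dimension exactly $r$.
\end{itemize}

Write $G=G_{d+e}$ and use block matrices with respect to $k^{e_i}\oplus k^{d_i}$. Let $Z\subset R_{d+e}$ be the closed irreducible set of all
$$z=\begin{bmatrix}B&\zeta\\0&A\end{bmatrix},\qquad A\in\cA,\quad B\in\cB,\quad
\zeta\in\bigoplus_{i\to j}\Hom_k(k^{d_i},k^{e_j}).$$
The letters $A,B,\zeta$ will always denote the blocks of $z$. Let $\Gr$ be the product over $i\in I$ of the Grassmannians of $e_i$-dimensional subspaces of $k^{e_i}\oplus k^{d_i}$, with base point $U_0=(k^{e_i})_i$. For $x\in H$ put $u_x=\left[\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right]\in G$. The graphs $u_xU_0$ form an open chart of $\Gr$ isomorphic to $H$. Following \cite{Sc}, we consider
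$$Y=\{(X,U)\in R_{d+e}\times\Gr\ :\ U\mbox{ is a subrepresentation of }X,\ U\in\cB,\ X/U\in\cA\}$$
with its first projection $\pi$. For $g\in G$, we have
\begin{equation}\label{incidence}
(X,gU_0)\in Y\iff g^{-1}Xg\in Z.
\end{equation}
The first two lemmas are standard; compare \cite[Lemma 2.2]{Re2} and \cite{CS}.

\begin{lemma}\label{closed}
The set $Y$ is closed and irreducible of dimension $\dim H+\dim Z$. The product $\cA*\cB=\pi(Y)=G\cdot Z$ is a family.
\end{lemma}

\proof By (\ref{incidence}), the part of $Y$ above the chart, or above any of its $G$-translates, is closed and isomorphic to $H\times Z$. These translates cover $\Gr$. Moreover, $Y$ is irreducible as the image of $G\times Z$ under $(g,z)\mapsto(gzg^{-1},gU_0)$. Finally, $\pi(Y)$ is closed because $\Gr$ is projective. \hb

\begin{lemma}\label{split}
If $\ext(\cA,\cB)=0$, then every non-empty, open, $G$-stable subset $V$ of $\cA*\cB$ contains a point $B\oplus A$ of $Z$ with $\zeta=0$.
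\end{lemma}

\proof Since $\cA*\cB=G\cdot Z$, the open subset $V\cap Z$ of $Z$ is non-empty. So it meets the non-empty open subset where $\Ext^1(A,B)=0$. A point in both is a split extension, hence conjugate to $B\oplus A$. \hb

\begin{proposition}\label{formula}
The number $r=\dim Y-\dim\cA*\cB$ satisfies
$$\codim\cA*\cB=\codim\cA+\codim\cB-\langle e,d\rangle+r,\qquad 0\leq r\leq\hom(\cB,\cA).$$
\end{proposition}

\proof Counting blocks gives $\dim R_{d+e}-\dim Z=\codim\cA+\codim\cB+\sum_{i\to j}e_id_j$. Subtracting $\dim H=\sum_ie_id_i$ and using Lemma \ref{closed}, we get the formula. Clearly $r\geq0$.

For $z\in Z$, the part of the fibre $\pi^{-1}(z)$ lying in the chart is, by (\ref{incidence}),
\begin{equation}\label{fibre}
F_z=\left\{x\in H\ :\ u_x^{-1}zu_x=\begin{bmatrix}B+\zeta x&\zeta\\Ax-x(B+\zeta x)&A-x\zeta\end{bmatrix}\in Z\right\}.
\end{equation}
It is open in the fibre and contains $0$, so $\dim F_z\geq r$. For $\zeta=0$, equation (\ref{fibre}) reads
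\begin{equation}\label{linear}
F_{B\oplus A}=\Hom(B,A).
\end{equation}
Thus $r\leq\dim\Hom(B,A)$ for all $A\in\cA$ and $B\in\cB$. \hb

\begin{theorem}\label{main}
For all families $\cA\subset R_d$ and $\cB\subset R_e$, the following hold.
\begin{enumerate}
\item $\codim\cA*\cB\geq\codim\cA+\codim\cB-\langle e,d\rangle$, with equality if $\hom(\cB,\cA)=0$.
\item $\codim\cA*\cB\leq\codim\cA+\codim\cB+\ext(\cB,\cA)$, with equality if $\ext(\cA,\cB)=0$, and also if $\cA=R_d$ and $\cB=R_e$.
\end{enumerate}
\end{theorem}

\proof By Proposition \ref{formula}, we only have to show $r\geq\hom(\cB,\cA)$ in the two cases of part 2. Let $V\subset\cA*\cB$ be a non-empty open set over which the fibres of $\pi$ have dimension $r$. Replacing $V$ by the union of its translates, we may assume that it is $G$-stable. Then $V\cap Z$ is non-empty, and it suffices to find $z\in V\cap Z$ with $\dim F_z\geq\hom(\cB,\cA)$.

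If $\ext(\cA,\cB)=0$, such a point is provided by Lemma \ref{split} and (\ref{linear}).

Now let $\cA=R_d$ and $\cB=R_e$. The maximal rank of the maps $\delta_{B,A}$ is $\rho=\dim H-\hom(\cB,\cA)$. As $Z$ is irreducible, we can choose $z\in V\cap Z$ at which this rank is attained. The diagonal blocks in (\ref{fibre}) are now unrestricted, so
$$F_z=\{x\in H\ :\ M(x)\,x=0\},$$
where $M(x)$ is the matrix of $\delta_{B+\zeta x,A}$ in fixed bases. Choose $\rho$ rows of $M(x)$ which are linearly independent at $x=0$. They remain independent on an open neighbourhood of $0$, and there they span all rows, because the rank never exceeds $\rho$. In this neighbourhood, $F_z$ is therefore defined by $\rho$ equations, and it contains $0$. By Krull's theorem, $\dim F_z\geq\dim H-\rho=\hom(\cB,\cA)$. \hb

In particular $\codim R_d*R_e=\ext(e,d)$, and we recover the criterion of Schofield and Crawley-Boevey.

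\begin{corollary}\label{criterion}
We have $R_d*R_e=R_{d+e}$ if and only if $\ext(e,d)=0$.
\end{corollary}

\remarks
\begin{enumerate}
\item The description of $r$ in \cite[Corollary 2.6]{Re2} is not needed here, but it can be read off from (\ref{fibre}). Suppose, as is done there, that $z$ is a smooth point of $Z$ and of $\cA*\cB$, and that the action map $G\times Z\to\cA*\cB$ is smooth at $(1,z)$. This map factors through $\pi$. Hence the differential of $\pi$ at the smooth point $(z,U_0)$ of $Y$ is surjective, and its kernel has dimension $r$. Keeping the linear terms in (\ref{fibre}), we find
$$r=\dim\{x\in\Hom(B,A)\ :\ x\zeta\in T_A\cA,\ \zeta x\in T_B\cB\}.$$
\item Iterating part 1 of the theorem gives $\codim R_{d_1}*\dots*R_{d_s}\geq-\sum_{p<q}\langle d_q,d_p\rangle$. When the $d_p$ are coordinate vectors, this is \cite[Theorem 3.5]{Re2}.
\end{enumerate}

\section{The comparison with quantum groups}

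Let $\sigma_i\in{\bf N}I$ be the coordinate vectors, and write $S_i=R_{\sigma_i}$. The {\it composition monoid} ${\cal C}(Q)$ consists of all products of the families $S_i$, with unit $R_0$.

The degenerate quantum group ${\cal U}_0^+(Q)$ of \cite{Re2} is obtained by putting $q=0$ in the twisted quantum Serre relations. It is the ${\bf Q}$-algebra with generators $E_i$ for $i\in I$ and relations
$$E_i^{n+1}E_j=E_i^nE_jE_i,\qquad E_iE_j^{n+1}=E_jE_iE_j^n$$
for all $i\neq j$ joined by $n\geq0$ arrows $i\to j$ and no arrow $j\to i$. We check these relations directly, and claim no originality for this verification.

\begin{proposition}\label{comparison}
There is a unique homomorphism of algebras from ${\cal U}_0^+(Q)$ to the monoid ring ${\bf Q}{\cal C}(Q)$ sending each $E_i$ to $S_i$, and it is surjective.
\end{proposition}

\proof Only the relations need proof. If a representation is supported on $\{i,j\}$, its space at $j$ is a subrepresentation. Hence $S_i^a*S_j^b=R_{a\sigma_i+b\sigma_j}$ for all $a,b$.

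A point of $R_{(n+1)\sigma_i+\sigma_j}$ consists of $n$ linear forms on $k^{n+1}$. They have a common non-trivial zero, which spans a subrepresentation of dimension vector $\sigma_i$. Thus
$$S_i^{n+1}*S_j=R_{n\sigma_i+\sigma_j}*S_i=S_i^n*S_j*S_i.$$
A point of $R_{\sigma_i+(n+1)\sigma_j}$ consists of $n$ vectors in $k^{n+1}$. They lie in a hyperplane, which gives a quotient of dimension vector $\sigma_j$. Thus
$$S_i*S_j^{n+1}=S_j*R_{\sigma_i+n\sigma_j}=S_j*S_i*S_j^n.$$
\hb

For Dynkin quivers, \cite{Re2} deduces from \cite{Re1} that this map is bijective. We do not reprove that statement; see also \cite{Wo2}.

\section{The partial normal form in ${\cal C}(Q)$}

A dimension vector $d$ is a {\it Schur root} if $\End(X)=k$ for some $X\in R_d$. The following weak form of Kac's theorem on generic decompositions (\cite{Ka}) is all we need. The argument is probably familiar to experts.

\begin{lemma}\label{schur}
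If $d\neq0$ is not a Schur root, then $d=a+b$ with $a,b\neq0$, $R_d=R_a*R_b$ and $\ext(a,b)=0$.
\end{lemma}

\proof Every $X\in R_d$ has a non-scalar endomorphism. Subtracting an eigenvalue, we get an endomorphism $f$ which is neither zero nor invertible. Let $a$ be the dimension vector of its image. Both its kernel and its cokernel have dimension vector $b=d-a$, so $X$ lies in $(R_a*R_b)\cap(R_b*R_a)$. These finitely many sets, for $a,b\neq0$, are closed by Lemma \ref{closed} and cover the irreducible variety $R_d$. Hence one of them equals $R_d$, and $\ext(a,b)=0$ by Corollary \ref{criterion}. \hb

The next lemma is classical (see \cite{Ri2}).

\begin{lemma}\label{drop}
If $0\to N\to X\to M\to0$ is a non-split exact sequence, then $\dim\End(X\oplus T)<\dim\End(N\oplus M\oplus T)$ for every representation $T$.
\end{lemma}

\proof Adding $T$ to $X$ and to $M$ keeps the sequence non-split, so we may assume $T=0$. With $L=N\oplus M$, left exactness of $\Hom$ gives
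$$\dim\End(X)\leq\dim\Hom(L,X)<\dim\Hom(L,N)+\dim\Hom(L,M)=\dim\End(L).$$
The middle inequality is strict because the projection $L\to M$ does not lift to $X$. \hb

\begin{theorem}\label{normal}
Every $\cA\in{\cal C}(Q)$ has a factorization $\cA=R_{d_1}*\dots*R_{d_s}$ in which all $d_l$ are Schur roots and, for $1\leq l<s$,
$$\ext(d_l,d_{l+1})\neq0\ \Longrightarrow\ \ext(d_{l+1},d_l)\neq0.$$
\end{theorem}

\proof Consider all tuples $(X_1,\dots,X_s)$ of non-zero representations whose dimension vectors satisfy $\cA=R_{d_1}*\dots*R_{d_s}$. Such tuples exist by the definition of ${\cal C}(Q)$, and their length is bounded by the dimension of a member of $\cA$. Choose one for which
$$h=\dim\End(X_1\oplus\dots\oplus X_s)$$
is minimal and, subject to this, $s$ is maximal.

Suppose that $d_l$ is not a Schur root. Write $R_{d_l}=R_a*R_b$ as in Lemma \ref{schur}, and put $T=\bigoplus_{p\neq l}X_p$. The set of all $X\in R_{d_l}$ with $\dim\End(X\oplus T)\leq h$ is open and $G_{d_l}$-stable, and it contains $X_l$. By Lemma \ref{split}, it contains a direct sum $B\oplus A$ with $A\in R_a$ and $B\in R_b$. Replacing $X_l$ by the two entries $A,B$ increases $s$ without increasing $h$, a contradiction.

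Suppose that $\ext(d_l,d_{l+1})\neq0$ and $\ext(d_{l+1},d_l)=0$. The first condition yields a non-split sequence $0\to X_{l+1}\to X\to X_l\to0$. The second yields $R_{d_l}*R_{d_{l+1}}=R_{d_l+d_{l+1}}$ by Corollary \ref{criterion}. So we may replace the two entries $X_l,X_{l+1}$ by $X$. By Lemma \ref{drop} this decreases $h$, again a contradiction. \hb

\end{document}
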